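# A sharp ischemia threshold and wound closure in the Xue–Friedman–Sen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman, Hu and Xue proved that, in their free boundary model, a wound does not close if the ischemia parameter γ is close to 1. They conjectured that there is a sharp threshold in γ, and left open whether the wound closes even for γ = 0. We prove the threshold statement in a weak-coupling regime, identify the threshold, and decide the critical case. For the numerical parameter values printed in their paper we prove exponential closure for all small γ. Under their homeostasis relations we show that closure at γ = 0 holds for some parameters and fails for others.

## 1. The model and the results

### 1.1 The model

We study the system of [1, 2]; numbered references to [2] follow its arXiv version. The tissue occupies $R(t)<r<L$, with $R(0)=R_0$. Write
$$\operatorname{div}B=r^{-1}(rB)_r,\qquad \Delta u=\operatorname{div}u_r,\qquad \int u=\int_{R(t)}^L u\,r\,dr .$$
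All parameters other than $\gamma\in[0,1]$ are positive, and $\rho_m,f_m,w_b>1$. Put $K=K_{w\rho}$. The matrix density $\rho$ and the velocity $v$ satisfy
$$\rho_t+\operatorname{div}(\rho v)=g:=\frac{k_\rho wf}{w+K}\Big(1-\frac{\rho}{\rho_m}\Big)-\lambda_\rho\rho,\qquad P=\beta(\rho-1)_+,$$
$$\omega:=\operatorname{div}v=P-a,\quad v(L)=0,\quad a(t)=\frac{2\int P}{L^2+R^2},\quad \dot R=v(R)=-aR. \tag{1.1}$$
Here (1.1) is the integrated momentum equation [2, (3.6), (3.8)].

The other unknowns are oxygen $w$, growth factors $p,e$, macrophages $m$, fibroblasts $f$, capillary tips $n$ and sprouts $b$. Each satisfies
$$u_t+\operatorname{div}(uv)=\operatorname{div}J_u+\Gamma_u,\qquad J_u=D_uu_r-uV_u .$$
Let $\Phi(s)=s/\sqrt{1+k_{sg}s^2}$ and $H(s)=s_+^6/(10^{-6}+s_+^6)$. The drifts are $V_w=V_p=V_e=0$ and
$$V_u=\chi_u\rho H(1-u/u_m)\Phi(p_r)\ \ (u=m,f),\quad V_n=\chi_n\rho H(1-n/n_m)\Phi(e_r),\quad V_b=A(nV_n-D_n\Phi(n_r)).$$
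The reaction terms are
$$\begin{aligned}
\Gamma_w&=k_wb((1-\gamma)w_b-w)-\big[(\lambda_{wf}f+\lambda_{wm}m)(1+\tfrac{\lambda_{ww}p}{1+p})+\lambda_{wm}\big]w,\\
\Gamma_p&=k_pmG_p(w)-\tfrac{\lambda_{pf}fp}{1+p}-\lambda_pp,\qquad
\Gamma_e=k_emG_e(w)-(\lambda_{en}n+\lambda_{eb}b+\lambda_e)e,\\
\Gamma_m&=\tfrac{k_mbp}{1+p}-\lambda_mm(1+\lambda_d\mathcal D(w)),\qquad
\Gamma_n=(k_{nb}b+k_nn)\tfrac{e}{1+e}-(\lambda_{nb}b+\lambda_{nn}n)n,\\
\Gamma_b&=G(w)\big[k_bb(1-b)+(\lambda_{nb}b+\lambda_{nn}n)n\big],\\
\Gamma_f&=f\,h(w,f),\qquad h(w,f)=k_fG_f(w)(1-f/f_m)-\lambda_f(1+\lambda_d\mathcal D(w)).
\end{aligned}$$
Here $G(w)=\frac{(1+K)w}{K+w}$, $G_f$ is the same function with $K_{wf}$ in place of $K$, and $\mathcal D(w)=1-H(5w-1)H(1-w/3)$. The functions $G_p,G_e\ge0$ are bounded and Lipschitz, and $G_p(w)>0$ for $w>0$.

At $r=R$ we have $J_u=0$, except that $J_p=-k_{pb}R/R_0$. Let $\alpha=(1-\gamma)/\gamma$, and let $u^0=1$ for $u=w,f,b$ and $u^0=0$ otherwise. At $r=L$,
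$$LJ_u=-D_u\alpha(u-u^0),$$
which means $u=u^0$ if $\gamma=0$. For $u=b$, condition (2.18) of [2] adds $(D_b-1)LbV_b$ to the right side. Our proofs work with or without this term. Initially $\rho=w=f=1$, $e=m=n=0$, $0\le b\le1$ and $p=p_0\ge0$, with $p_0\not\equiv0$.

The wound *closes* if $R_\infty:=\lim_{t\to\infty}R(t)=0$, that is, if $\int_0^\infty a\,dt=\infty$.

### 1.2 Previous results

Friedman, Hu and Xue [2, Theorem 6.1, Lemmas 4.2–4.5] proved that there is a unique global classical solution. Its densities are nonnegative and, with $\beta_1=\beta(\rho_m-1)$,
$$\rho\le\rho_m,\quad n\le C,\quad 0\le a\le\beta_1,\quad |\omega|\le\beta_1,\quad |v|\le\beta_1r,\quad |v_r|\le2\beta_1. \tag{1.2}$$
In particular all drifts $V_u$ are bounded. These arguments do not rely on the homeostasis relations recalled below. Our theorems concern any global classical solution with these properties.

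The main long-time theorem of [2] is Theorem 7.9: *if $1-\gamma$ is sufficiently small, then $R$ is eventually a positive constant.* Section 9 of [2] conjectures that, for experimentally based parameters, the wound closes for $\gamma<\gamma_*$ and does not close for $\gamma>\gamma_*$. Closure for $\gamma=0$ is stated there as an open question, and Theorem 9.1 gives only $\dot R<0$.

I know of no later progress on these questions. The sequel [3] proves local existence for a three-dimensional model. The recent threshold results in [4] concern a different model on a fixed domain.

### 1.3 New results

Set
$$\sigma=\frac{k_\rho(1-1/\rho_m)}{(1+K)\lambda_\rho},\qquad S=G(w)f,\qquad\text{so that}\quad g=\lambda_\rho\Big[\sigma S\,\frac{\rho_m-\rho}{\rho_m-1}-\rho\Big].$$
The homeostasis relations (2.26)–(2.28) of [2] are
$$\sigma=1,\qquad \lambda_{wf}+\lambda_{wm}=k_w(w_b-1),\qquad k_f(1-1/f_m)=\lambda_f. \tag{1.3}$$
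Two details matter here.

* The values printed under Figure 9.1 of [2] are $k_\rho=5/16$, $\rho_m=2$, $K=0.25$ and $\lambda_\rho=0.1$. They give $\sigma=5/4$, not $\sigma=1$. We treat both $\sigma=1$ and $\sigma>1$.
* Since $\mathcal D(1)\approx10^{-5}$ is not zero, (1.3) gives $h(1,1)<0$, whereas exact fibroblast homeostasis is $h(1,1)=0$. We treat both cases.

Theorem 1 assumes
$$h(1,1)\le0,\qquad h_w>0\ \text{ on }[0,1]^2. \tag{F}$$
On $[0,1]$ we have $\mathcal D'\le4\cdot10^{-5}$ and $G_f'\ge K_{wf}/(1+K_{wf})$. So the last relation in (1.3) implies (F) whenever $4\cdot10^{-5}\lambda_d<K_{wf}/(1+K_{wf})$. This includes the printed values $\lambda_d=2$, $K_{wf}=0.25$.

**Theorem 1 (sharp threshold).** *Fix $\bar\beta>0$ and all parameters except $\gamma$, $\beta\le\bar\beta$, $k_m$, $k_{pb}$, $\lambda_{wf}$ and $\lambda_{wm}=k_w(w_b-1)-\lambda_{wf}$. Assume $\sigma\ge1$ and (F). There is $\varepsilon>0$, and for each $\lambda_{wf}\le\varepsilon$ a number $\gamma_*\in[0,1)$ independent of $\beta,k_m,k_{pb}$, such that the following holds. Put*
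$$\mathcal H=\emptyset\ \text{ if }\sigma=1\text{ and }h(1,1)<0,\qquad \mathcal H=[0,\gamma_*]\ \text{ otherwise}.$$

*(a) If $k_m,\beta\le\varepsilon$ and $\gamma\notin\mathcal H$, the wound does not close.*

*(b) If $k_m,k_{pb}\le\varepsilon$ and $\gamma\in\mathcal H$, the wound closes.*

*(c) If $\sigma=1$, then $\gamma_*=0$. If $\sigma>1$, then $\gamma_*>0$, and it is determined by $\sigma G(W(L))F(L)=1$, where $(W,F)$ is the unwounded steady state constructed in Lemma 6.*

*(d) Let $\sigma=1$ and $\gamma'>0$. If $\beta,k_m,k_{pb},\lambda_{wf}$ are small enough, depending on $\gamma'$, then $R$ is eventually a positive constant for every $\gamma\in[\gamma',1]$.*

Thus, when all four coupling constants are small, the wound closes if and only if $\gamma\in\mathcal H$. In this regime the non-closure range "γ near 1" of [2] is replaced by the optimal one.

**Theorem 2 (closure without smallness assumptions).** *Let $\sigma>1$, with all other parameters arbitrary. There are $\gamma_h,c,C>0$ such that $R(t)\le Ce^{-ct}$ for all $\gamma\in[0,\gamma_h]$.*

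This answers the open question affirmatively for the values printed in [2], whatever the values of the parameters not printed there.

**Theorem 3 (closure for σ = 1).** *Let $\sigma=1$ and $\chi'=\chi_fH(1-1/f_m)$. Suppose that some $\mu>0$ satisfies $D_w\mu^2>\lambda_{wf}f_m(1+\lambda_{ww})+\lambda_{wm}$ and*
$$\frac{\chi'}{\sqrt{k_{sg}}}>\frac{D_fK\mu}{1+K}+\Theta, \tag{1.4}$$
*where*
$$\Theta=\frac{\lambda_f(1+\lambda_d)}{L}\int_0^Lf^\sharp\, r\,dr,\qquad f^\sharp(r)=\min\Big\{f_m,\frac{1+Ke^{\mu(L-r)}}{1+K}\Big\}.$$
*If $k_m$ is sufficiently small and $k_pk_m$ is sufficiently large, the wound closes for all sufficiently small $\gamma\ge0$.*

The conditions on $\mu$ do not involve $k_\rho,\lambda_\rho,\rho_m$, and they hold for the remaining printed values whenever $\lambda_{ww}\le5$. Indeed, take $\mu=6$. Then $D_w\mu^2=18>2.27\cdot6+4.16$, and
$$\int_0^5f^\sharp r\,dr\le125-4.4\int_0^{0.6}(9.2-0.2e^{6x})\,dx<106 .$$
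So the right side of (1.4) is less than $0.06+0.00312\cdot106<0.391$, while the left side is $0.4H(0.9)>0.399$.

Consequently, under (1.3) the open question has no parameter-independent answer. In the regime of Theorem 1(a) no wound closes, even for $\gamma=0$. In the regime of Theorem 3 all mildly ischemic wounds close.

I do not prove that the threshold is sharp at the experimental parameter set itself, since Theorem 1 requires small coupling constants.

## 2. Estimates uniform in time and in the wound radius

Let $\|z\|^2=\int z^2$ and $\|z\|_*^2=\int z_r^2+\alpha z(L)^2$. For $\gamma=0$ we use $\|z\|_*$ only when $z(L)=0$, and we omit the boundary terms containing $z(L)$. By Cauchy–Schwarz,
$$|z(r)|\le\big(\alpha^{-1/2}+\sqrt{\ln(L/r)}\big)\|z\|_*. \tag{2.1}$$
Hence $\|z\|\le C\|z\|_*$, uniformly in $R$, if $\gamma$ stays away from 1.

The boundary moves with $v$, so $\frac d{dt}\int u=\int(u_t+\operatorname{div}(uv))$. Suppose that
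$$z_t+\operatorname{div}(zv)=\operatorname{div}J+\Gamma,\qquad J=Dz_r-B, \tag{2.2}$$
with $RJ=-j_R$ at $R$ and $LJ=-D\alpha z+j_L$ at $L$. Then
$$\tfrac12\tfrac d{dt}\|z\|^2+D\|z\|_*^2=\int\big(Bz_r+\Gamma z-\tfrac12\omega z^2\big)+j_Rz(R)+j_Lz(L). \tag{2.3}$$
Testing with $z_+$ gives the same identity for $z_+$. Note that $-\omega\le a$.

For a function $q(t)$ put $[q]=\limsup_{t\to\infty}(\int_t^{t+1}q^2)^{1/2}$, and write $[z]_*=[\|z\|_*]$. If $E$ is comparable to $\|z\|^2$ and $\gamma$ stays away from 1, Gronwall's inequality gives
$$E'+c\|z\|_*^2\le q^2\quad\Longrightarrow\quad\limsup_{t\to\infty}\|z\|+[z]_*\le C[q]. \tag{2.4}$$

We write $\langle q\rangle$ for the limit of $T^{-1}\int_0^Tq\,dt$ along a sequence $T\to\infty$, passing to subsequences as needed. Thus $|\langle q\rangle|\le[q]$, $\langle q^2\rangle\le[q]^2$, and $\langle E'\rangle=0$ for bounded $E$.

Integrating (1.1) from either endpoint gives
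$$\int P\le L^2a,\qquad |rv|\le L^2a,\qquad a+\|\omega\|+\|v\|_\infty\le C\|P\|. \tag{2.5}$$

**Lemma 1.**

*(i) If $0\le\zeta\in C^1[0,L]$ and $\tilde S$ is bounded with $0\le\tilde S\le S$, then*
$$\int_0^T\!\!\int\zeta(\sigma\tilde S-1)\,dt\le C\Big(1+\int_0^Ta\,dt\Big).$$

*(ii) We have $\frac d{dt}\|P\|^2+\lambda_\rho\|P\|^2\le\lambda_\rho\beta^2\|(\sigma S-1)_+\|^2$. In particular, $R_\infty>0$ if $\sigma S\le1$ for all large $t$.*

*(iii) If $f$ is bounded and $R_\infty>0$, then $\|P\|\to0$.*

*Proof.* (i) We have $g\ge\lambda_\rho(\sigma\tilde S-1)-C(\rho-1)_+$. Integrate $\frac d{dt}\int\rho\zeta=\int\zeta g+\int\rho v\zeta_r$ in time and use (2.5).

(ii) Let $y=(\rho-1)_+$. Then
$$\tfrac12\tfrac d{dt}\|y\|^2=\int yg-\int(y+y^2/2)(P-a).$$
The last integral is nonnegative by Chebyshev's integral inequality, because $a$ is at most the mean of $P=\beta y$. Where $y>0$ we have $g\le\lambda_\rho(\sigma S-1-y)$. Young's inequality gives the differential inequality. If $\sigma S\le1$ eventually, then $a\le C\|P\|$ decays exponentially.

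(iii) The function $\|P\|^2\le\beta_1L^2a$ is integrable, and by (ii) its derivative is bounded above. ∎

Put $N_T(u)=\sup_{t\le T}\int_{(t-1)_+}^t\int|u|$.

**Lemma 2.** *Let $u\ge0$ solve (2.2) with $B=uV$, $V$ bounded, and $J(R)=0$. Let $k\ge0$. At $L$ assume either $u\le k$, or $LJ\le-D\alpha'(u-k)$ with a constant $\alpha'\ge\alpha_0>0$. Then*
$$N_T(u)\le C\Big(k+\int u(\cdot,0)+N_T(\Gamma_+)\Big),$$
*with $C$ independent of $T$, $\alpha'$ and $R(\cdot)$.*

*Proof.* Let $N=\sup|v+V|/D$. Define $\psi$ by $\psi_r=-re^{Nr}$ and $\psi(L)=L|\psi_r(L)|/\alpha'$, taking $\psi(L)=0$ in the case $u(L)\le k$. Then $0\le\psi\le C$ and $D\Delta\psi+(v+V)\psi_r\le-2D$.

Test the equation with $\psi$. The inner boundary term is $DRu\psi_r\le0$, and the outer terms total at most $DL|\psi_r(L)|k$. Hence
$$\tfrac d{dt}\int u\psi+2D\int u\le C\Big(k+\int\Gamma_+\Big).$$
Since $\int u\ge c\int u\psi$, Gronwall's inequality finishes the proof. ∎

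**Lemma 3.** *Let $z$ solve (2.2) with $J(R)=0$ in the part $Q$ of the domain where $(T-1)_+<t<T$. Let $k,\varphi\ge0$, with $k$ constant. Wherever $z>0$, assume*
$$|B|,\ \Gamma\le C_0(z+k)+\varphi,\qquad\text{and}\qquad J\le C_0(z+k)\ \text{ at }r=L.$$
*If $T<1$, assume also $z(\cdot,0)\le k$. Then, uniformly in $T$ and $R(\cdot)$,*
$$\sup z(\cdot,T)\le C\big(k+\|z_+\|_{L^2(Q)}+\|\varphi\|_{L^8(Q)}\big).$$

*Proof.* This is De Giorgi's iteration, and we check that it is uniform. For $R\le R_0$,
$$|y(L)|+\|y\|\le C\int(|y|+|y_r|).$$
The bound for $y(L)$ is the trace inequality on $[R_0,L]$. The bound for $\|y\|$ follows from $|y(r)|\le|y(L)|+\int_r^L|y_r|\,ds$ and Minkowski's inequality. Applied to $y^2$, this gives
$$y(L)^2+\|y\|_{L^4}^2\le C\|y\|(\|y\|+\|y_r\|). \tag{2.6}$$

Take $M>k+\|\varphi\|_{L^8(Q)}$, $k_j=M(2-2^{-j})$ and $z_j=(z-k_j)_+$. Testing with $z_j$ and using the trace bounds gives
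$$\tfrac d{dt}\|z_j\|^2+D\|\partial_rz_j\|^2\le C\int_{\{z>k_j\}}(z_j^2+M^2+\varphi^2).$$
Let $t_j=T-\frac12-2^{-j-1}$, or $t_j=0$ if $T<1$, and put $Y_j=M^{-2}\int_{t_j}^T\|z_j\|^2dt$. The set $\{z>k_{j+1},\,t>t_j\}$ has measure at most $4^{j+1}Y_j$. A time cutoff (unnecessary if $T<1$), (2.6) and Hölder's inequality give
$$Y_{j+1}\le C8^j\big(Y_j^{3/2}+Y_j^{5/4}\big).$$
So $Y_j\to0$ once $M$ is also a large multiple of $\|z_+\|_{L^2(Q)}$. ∎

In the setting of Lemma 2, apply Lemma 3 to $u-k$ and use $\|u\|_{L^2(Q)}^2\le N_T(u)\sup u$. With suprema over $t\le T$, we obtain
$$\sup u\le C\big(k+\sup u(\cdot,0)+\sup\Gamma_+\big). \tag{2.7}$$

**Lemma 4.** *Let $\gamma\le\bar\gamma<1$. If $k_m$ is small enough, then for all time*
$$f,\ b\le C,\qquad c\le w\le C,\qquad m\le Ck_m .$$
*The constants and the smallness bound are independent of $\gamma,k_m,k_p,k_{pb},p_0$, and are uniform for bounded $\beta,\lambda_{wf},\lambda_{wm}$.*

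*Proof.* Since $\Gamma_f\le C$, (2.7) bounds $f$. Consider the maximal time interval on which $m<1$. There
$$w_t+vw_r-D_w\Delta w+Cw\ge k_wb\,((1-\gamma)w_b-w).$$
For $N$ large and then $c_0\le\min\{1,(1-\bar\gamma)w_b\}$ small, $c_0e^{N(r-L)}$ is a subsolution, including at both boundaries. So $w\ge c$, and hence $G(w)\ge c$.

For $z=(b-1)_+$, (2.3) and (2.6) now give $\frac d{dt}\|z\|^2\le C(1+\|z\|^2)-c\int z^3$. Thus $\|z\|\le C$, and Lemma 3 gives $b\le C$. By (2.7), $w\le C$ and $m\le Ck_m$. If $Ck_m\le\frac12$, the maximal interval is $[0,\infty)$. ∎

## 3. Proof of Theorem 2

Let $\gamma$ be small. At $r=L$ we have
$$LJ_b\le-D_b\alpha(b-1)+Cb\le-\tfrac12D_b\alpha(b-2),$$
or $b=1$ if $\gamma=0$. Also $\Gamma_b,\Gamma_f\le C$ and $\Gamma_m\le k_mb$. Lemma 2 therefore bounds $N_T(b)$, $N_T(f)$ and then $N_T(m)$, independently of $T$ and $\gamma$.

Let $z_1=(1-w)_+$ and $z_2=(1-f)_+$. Where $z_1>0$ we have $-\Gamma_w\le C(1+b+f+m)$. Where $z_2>0$, both $-\Gamma_f$ and $|fV_f|$ are at most $C$. So (2.3) gives
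$$\int_0^T(\|z_1\|_*^2+\|z_2\|_*^2)\,dt\le C(1+T).$$

Put $\tilde S=G(\min\{w,1\})\min\{f,1\}$. Since $G(w)\ge w$ on $[0,1]$, we have $\tilde S\ge1-z_1-z_2$. Choose $\zeta\ge0$ with $\int\zeta=1$, supported in $[L-\tau,L]\subset(R_0,L]$. By (2.1),
$$\int_0^T\!\!\int\zeta(\sigma\tilde S-1)\,dt\ge(\sigma-1)T-C\sqrt{\gamma+\tau}\,(1+T).$$
Fix $\tau$ and $\gamma_h$ with $C\sqrt{\gamma_h+\tau}\le(\sigma-1)/2$. Lemma 1(i) then gives $\int_0^Ta\,dt\ge cT-C$, which is the assertion. ∎

The proof shows that $\gamma_h$ can be chosen uniformly for bounded $\beta,k_m,\lambda_{wf},\lambda_{wm}$, and independently of $k_{pb}$.

## 4. Steady states

In Sections 4 and 5 we assume the hypotheses of Theorem 1. Write $\eta=\lambda_{wf}$ and $\kappa=k_ww_b$. Constants are independent of $\gamma,\beta,k_m,k_{pb},\eta$ and $R_\infty$.

### 4.1 Reduction to γ away from 1

Let $\lambda_0=k_w(w_b-1)$. Suppose $\gamma\ge\frac12$, $\eta\le\lambda_0/2$ and $\beta_1\le\min\{\lambda_f,\lambda_0/4\}$. Since $V_f=0$ where $f\ge f_m$, testing with $(f-f_m)_+$ gives $f\le f_m$.

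Where $w\ge(1-\gamma)w_b$, we have $\Gamma_w-\omega w\le-\lambda_0w/4$. Hence
$$(1-\gamma)\big(C_1+C_2(r-R_0)_+^3\big)+e^{-\lambda_0t/4}$$
is a supersolution for $w$, if first $C_2$ and then $C_1$ is large. So there is $\bar\gamma<1$ such that
$$\sigma S\le\tfrac12\quad\text{for all large }t,\text{ whenever }\gamma\ge\bar\gamma. \tag{4.1}$$
By Lemma 1(ii), this proves Theorem 1(a) for $\gamma\ge\bar\gamma$. From now on $\gamma\le\bar\gamma$. We enlarge $\bar\gamma$ once, in Lemma 6.

### 4.2 The stationary problem

For $b=1$ and $m=p=0$, the pair $(\Gamma_w,\Gamma_f)$ equals
$$\mathcal K(w,f)=\big(\kappa(1-\gamma-w)+\eta(1-f)w,\ fh(w,f)\big).$$
Put $(D_1,D_2)=(D_w,D_f)$. For $R_*\in[0,R_0]$ we seek $U=(W,F)$ on $[0,L]$ with
$$-D_i\Delta U_i=\mathbf 1_{\{r>R_*\}}\mathcal K_i(U),\qquad U_r(0)=0,\qquad U_i(L)-1=-\alpha^{-1}LU_{i,r}(L). \tag{4.2}$$
This is the steady problem on $(R_*,L)$ with no flux at $R_*$, extended by constants.

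For $Z=(X,Y)=(w-W,f-F)$ we have $\mathcal K(w,f)-\mathcal K(W,F)=MZ$, where
$$M=\begin{pmatrix}-\kappa+\eta(1-f)&-\eta W\\[2pt] f\int_0^1h_w(W+\theta X,f)\,d\theta&\ h(W,F)-k_fG_f(W)f/f_m\end{pmatrix}. \tag{4.3}$$
Given such a matrix function, define the bilinear form on $(R,L)$
$$\mathcal B(Z,\psi)=\sum_iD_i\Big(\int Z_{i,r}\psi_{i,r}+\alpha Z_i(L)\psi_i(L)\Big)-\int\psi\cdot MZ .$$

**Lemma 5.** *Let $U$ solve (4.2) with $c\le W,F\le C$, and let $M$ be formed with $0\le w,f\le C$. If $R\ge R_*$ is close enough to $R_*$, then for all $Y$,*
$$D_f\|Y\|_*^2-\int h(W,F)Y^2\ge c\|Y\|_*^2. \tag{4.4}$$
*Moreover there is $N$ such that, for small $\eta$ and all $Z=(X,Y)$, $\mathcal B(Z,(NX,Y))\ge c\|Z\|_*^2$.*

*Proof.* By Picone's identity, the left side of (4.4) equals
$$D_f\Big(\int F^2\big((Y/F)_r\big)^2+\frac{\alpha Y(L)^2}{F(L)}-\frac{RF_r(R)Y(R)^2}{F(R)}\Big).$$
The first two terms control $\|Y\|_*^2$, since $F_r$ is bounded. Because $RF_r(R)=O(R^2-R_*^2)$, (2.1) shows that the last term is $o(1)\|Y\|_*^2$ as $R\downarrow R_*$.

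Next, $M_{11}\le0$ and $M_{22}\le h(W,F)$. Therefore
$$\mathcal B(Z,(NX,Y))\ge ND_w\|X\|_*^2+c\|Y\|_*^2-C(1+N\eta)\|X\|_*\|Y\|_* .$$
Choose $N$ large and then $\eta\le1/N$. ∎

Testing with positive or negative parts, (4.4) also gives the weak maximum principle for $-D_f\Delta-M_{22}$.

**Lemma 6.** *For small $\eta$, (4.2) has a family of solutions $U^{R_*}$ with $c\le W,F\le C$, continuous in $(\gamma,\eta,R_*)$. For each $\gamma_1>0$ we have $W,F\le1-c(\gamma_1)$ when $\gamma\ge\gamma_1$ and $\eta\le\eta(\gamma_1)$. Put $\Sigma^{R_*}=G(W)F$.*

*(i) If $\sigma>1$, there are a fixed $\gamma_1\in(0,\gamma_h]$ and a number $\gamma_*\in(\gamma_1,\bar\gamma)$ such that $\sigma\Sigma^0(L)-1$ has the sign of $\gamma_*-\gamma$. For $\gamma\ge\gamma_1$,*
$$\Sigma^0_r\ge0,\qquad W^0_r\ge cr,\qquad F^0_r\ge-C\eta r.$$

*(ii) For $\gamma>0$ we have $\max\Sigma^0<1$. For $\gamma=0$, $U^{R_*}=(1,1)$ if $h(1,1)=0$, and $\Sigma^0\le1-c(L-r)$ if $h(1,1)<0$.*

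*Proof. Existence.* First let $\eta=0$. The problem for $W$ is linear, and $1-\gamma\le W\le1$. By (F), the constants 0 and 1 are a subsolution and a supersolution for $F$. Any solution between them satisfies $F\ge c$, by the exponential barrier used in Lemma 4. It is unique by (4.3) and (4.4).

For $\gamma>0$ neither component attains the value 1. At such a point of $[R_*,L]$ its derivative would vanish and its Laplacian would be positive.

Integrating twice turns (4.2) into a compact fixed-point equation in $C[0,L]^2$. This equation is $C^1$ in $(U,\gamma,\eta)$ and, together with its derivatives, norm-continuous in $R_*$. Its linearization at $\eta=0$ is injective by Lemma 5, hence invertible. The implicit function theorem and compactness of $[0,\bar\gamma]\times[0,R_0]$ give the family and the stated bounds. For $R_*=0$, the function
$$U_{i,r}/r=-D_i^{-1}r^{-2}\int_0^r\mathcal K_i(U)\,s\,ds$$
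is also $C^1$ in $(\gamma,\eta)$ with values in $C[0,L]$.

*Monotonicity.* Let $R_*=\eta=0$ and $k^2=\kappa/D_w$. In terms of modified Bessel functions,
$$W=1-\gamma+\frac{\gamma I_0(kr)}{I_0(kL)+\alpha^{-1}kLI_1(kL)} .$$
For $\gamma>0$ this gives $W_r/r>0$ and $\partial_\gamma W<0$ on $[0,L]$. Also $W\to0$ uniformly as $\gamma\to1$. We enlarge $\bar\gamma$ so that $\sigma G(W(L))<1$ at $\gamma=\bar\gamma$.

Let $\mathcal L=-D_f\Delta-h-Fh_f$. Then
$$(\mathcal L+D_fr^{-2})F_r=Fh_wW_r\ge0,\qquad \mathcal L\,\partial_\gamma F=Fh_w\partial_\gamma W\le0 .$$
We have $F_r(0)=0$ and $F_r(L)\ge0$. At $L$, the function $y=\partial_\gamma F$ satisfies $y+\alpha^{-1}Ly_r=-LF_r/(1-\gamma)^2\le0$. The maximum principle gives $F_r\ge0$ and $\partial_\gamma F\le0$. Hence $\Sigma^0_r/r>0$ and $\partial_\gamma\Sigma^0<0$ for $\gamma>0$.

*(i)* Since $\Sigma^0(L)=1$ at $\gamma=0$, we can choose $\gamma_1\le\gamma_h$ with $\sigma\Sigma^0(L)>1$ on $[0,\gamma_1]$. This inequality, and the strict inequalities above on $[\gamma_1,\bar\gamma]$, persist for small $\eta$. The bound on $F^0_r$ follows from the $C^1$ dependence on $\eta$.

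*(ii)* It remains to consider $(\gamma,\eta)$ near $(0,0)$.

Suppose $h(1,1)=0$. By local uniqueness, $U=(1,1)$ at $\gamma=0$ for every small $\eta$. So $|1-F|\le C\gamma$. For $R_*=0$ and $\gamma>0$,
$$(-D_w\Delta+\kappa)(W-1)\le-\kappa\gamma+C\eta\gamma<0 .$$
The maximum principle gives $W<1$, and then $F\le1$ by (F).

Suppose $h(1,1)<0$. At $\gamma=\eta=0$ we have $W=1$ and $F$ is nonconstant. At its minimum point $r=0$ we have $h(1,F)\le0$, and equality would force $F$ to be constant. So $h(1,F)<0$ everywhere, and $F_r/r>0$. Hence $\Sigma^0_r\ge cr$ for small $\gamma,\eta$. The boundary condition gives $\Sigma^0(L)=1-\alpha^{-1}L\Sigma^0_r(L)+O(\gamma^2)$. Both claims follow. ∎

The next lemma shows that a hole of radius $R$ raises $\Sigma(L)$ by at least $cR^2$.

**Lemma 7.** *Let $\sigma>1$, $\gamma\in[\gamma_1,\bar\gamma]$, $R=R_*>0$, and let $\eta$ be small. Let $M(r)$ be given by (4.3) with $0\le w,f\le1$, and let $c\le s_1,s_2\le C$. There is $\psi$ with*
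$$\mathcal B(Z,\psi)=s\cdot Z(L)\quad\text{for all }Z,\qquad c\le\psi_i\le C,\qquad |\psi_r|\le C,\qquad\psi_r(R)=0 .$$
*Moreover,*
$$\Sigma^R(L)\ge\Sigma^0(L)+cR^2. \tag{4.5}$$

*Proof.* Lemma 5 and the Lax–Milgram theorem give $\psi$ with $\|\psi\|_*\le C$. It solves
$$-D_i\Delta\psi_i=(M^T\psi)_i,\qquad\psi_r(R)=0,\qquad D_i(L\psi_{i,r}+\alpha\psi_i)(L)=s_i .$$
Integration from $R$ gives $|\psi_r|\le\|\Delta\psi\|$, so $\psi$ is bounded in $C^1$. The same estimates show that replacing $M_{12}$ by 0 changes $\psi$ by $O(\eta)$ uniformly.

When $M_{12}=0$, the maximum principle gives first $\psi_2\ge0$ and then $\psi_1\ge0$, because $M_{21}\ge0$ by (F). Each component is then a supersolution of $-D_i\Delta+C$ with Robin datum $s_i\ge c$. The exponential barrier gives $\psi_i\ge c$, and this persists for small $\eta$.

For (4.5), form $M$ with $(W,F)=U^R$ and $(w,f)=U^0$, and let $Z=U^R-U^0$. Then $\Sigma^R(L)-\Sigma^0(L)=s\cdot Z(L)$ for some $s$ with $c\le s_i\le C$. Since $-D_i\Delta Z_i=(MZ)_i$ and $Z_r(R)=-U^0_r(R)$,
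$$s\cdot Z(L)=\mathcal B(Z,\psi)=R\big(D_w\psi_1W^0_r+D_f\psi_2F^0_r\big)(R)\ge(c-C\eta)R^2. \qquad∎$$

## 5. Proof of Theorem 1

Define $\gamma_*$ by Lemma 6(i) if $\sigma>1$, and put $\gamma_*=0$ if $\sigma=1$. This gives (c). Throughout, $k_m$ and $\eta$ are small and Lemma 4 applies. We consider two situations:

* **(I)** $R_\infty=0$ and $\beta$ is small.
* **(II)** $R_\infty>0$ and $k_{pb}$ is small.

Put
$$\delta=k_{pb}R_\infty^2/R_0,\qquad\Pi=\limsup_{t\to\infty}\|P\|,\qquad Z=(X,Y)=(w,f)-U^{R_\infty}.$$
Let $\ell=1$ in (I) and $\ell=1+\ln(L/R_\infty)$ in (II). In (I), $\delta=0$. In (II), $\Pi=0$ by Lemma 1(iii), and $\delta^2\ell\le Ck_{pb}\delta$.

### 5.1 Distance from the steady state

**Lemma 8.** *In both situations,*
$$[\|p\|]+\big[\textstyle\int|p_r|\big]\le C\delta,\qquad[\|p_r\|]\le C\delta\sqrt\ell,\qquad[m]_*+[b-1]_*\le C(k_m\delta+\Pi),$$
$$\limsup\|Z\|+[Z]_*\le C(\delta\sqrt\ell+\Pi),\qquad\limsup\|Z\|_\infty\le C(\delta\sqrt\ell+\Pi)^{1/4}.$$

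*Proof.* We use (2.3) and (2.4) repeatedly. In both situations $a$ is eventually small, so the term $-\frac12\int\omega z^2$ can be absorbed. By (2.1), an inner flux $j_R=O(R^2-R_\infty^2)$ contributes only $o(1)\|z\|_*$.

*The pair $p,m$.* Write $p=\delta\phi+\tilde p$, where $\phi=(\ln(L/r)+\alpha^{-1})/D_p$. The function $\phi$ is harmonic, satisfies the homogeneous outer condition, and has $\|\phi\|+\|\operatorname{div}(\phi v)\|\le C$. The remainder $\tilde p$ has $j_R=k_{pb}(R^2-R_\infty^2)/R_0$. The degradation term of $p$ is $p$ times a bounded nonnegative coefficient. Therefore
$$[\tilde p]_*\le C\delta+C[\|m\|]<\infty .$$
Since $m\le Ck_m$, we have $|mV_m|\le C(\delta/r)m+Ck_m|\tilde p_r|$. Here $\delta/r=0$ in (I) and $\delta/r\le k_{pb}$ in (II), so the first term can be absorbed. Also $\Gamma_m\le Ck_mp$. Hence
$$[m]_*\le Ck_m(\delta+[\tilde p]_*).$$
For small $k_m$ these two inequalities give $[\tilde p]_*\le C\delta$ and $[m]_*\le Ck_m\delta$. The bounds for $p$ follow from $\int|\phi_r|\le C$ and $\|\phi_r\|\le C\sqrt\ell$.

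*The variables $e,n,b$.* We have $\Gamma_e\le Cm$, $\Gamma_n\le Ce$ and $|nV_n|\le C|e_r|$. So $[e]_*+[n]_*\le Ck_m\delta$.

For $z=b-1$ we have $z\Gamma_b\le Cn|z|$ and $|bV_b|\le C(|e_r|+|n_r|)$, and there is an additional source $-\omega$. The boundary condition for $n$ gives $|V_b(L)|\le C(1+\alpha)n(L)$, so $|j_Lz(L)|\le C\|n\|_*\|z\|_*$. This proves the bound for $b-1$.

*The pair $Z$.* With $M$ from (4.3),
$$\begin{aligned}
X_t+\operatorname{div}(Xv)&=D_w\Delta X+(MZ)_1-\operatorname{div}(Wv)+O\big(|b-1|+m+\eta\min\{p,1\}\big),\\
Y_t+\operatorname{div}(Yv)&=\operatorname{div}(D_fY_r-fV_f)+(MZ)_2-\operatorname{div}(Fv).
\end{aligned}\tag{5.1}$$
Here $j_L=0$, $j_R=D_iRU_{i,r}(R)=O(R^2-R_\infty^2)$ and $|fV_f|\le C|p_r|$. Testing with $(NX,Y)$ and using Lemma 5 and (2.5) gives the first bound for $Z$.

For the uniform bound, add the divergence-free field $j_R/r$ to each flux. This removes the inner flux, and the added field tends to zero uniformly. The sources in (5.1) and the field $fV_f$ are bounded, and their $L^2(Q)$ norms are at most $C(\delta\sqrt\ell+\Pi)+o(1)$. For bounded functions, $\|\varphi\|_{L^8}\le C\|\varphi\|_{L^2}^{1/4}$. Now apply Lemma 3 to $\pm X$ and $\pm Y$. ∎

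### 5.2 Proof of (a)

Let $\gamma\notin\mathcal H$, and suppose that $R_\infty=0$. By Lemma 6, $\sigma\Sigma^0\le1$, so $(\sigma S-1)_+\le C|Z|$. Lemmas 1(ii) and 8 give $\Pi\le C\beta\Pi$. For small $\beta$ this forces $\Pi=0$, and so $Z\to0$ uniformly.

If $\gamma>\gamma_*$, then $\max\sigma\Sigma^0<1$. Hence $\sigma S\le1$ for large $t$, and Lemma 1(ii) gives $R_\infty>0$, a contradiction.

The remaining case is $\sigma=1$, $\gamma=0$, $h(1,1)<0$. Here $\Sigma^0\le1-c(L-r)$ and $Z(L)=0$. It suffices to show that $Z_r\to0$ uniformly near $L$, since then again $S\le1$ for large $t$.

We first bound $\rho$ in a Hölder norm. The equations for $w$ and $f$ have bounded drifts and sources, and constant Dirichlet data at $L$. The scaled De Giorgi–Nash estimates [5, Ch. III] give $\theta\in(0,1)$ with
$$|S(r_1,s)-S(r_2,s)|\le C\Big(\frac{r_2-r_1}{r_1-R(s)}\Big)^\theta,\qquad R(s)<r_1<r_2\le L,\quad s\ge1 .$$
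Take $t$ with $R(t)\le R_0/2$, and let $r_i(s)$ be the characteristics of $v$ ending at points $r_i\ge R_0$ at time $t$. The curve $R(s)$ is also a characteristic. So (1.2) gives
$$|r_1(s)-r_2(s)|\le e^{2\beta_1(t-s)}|r_1-r_2|,\qquad r_i(s)-R(s)\ge\tfrac12R_0e^{-2\beta_1(t-s)}.$$
Along characteristics, $\rho'=g-\rho(P-a)$. The right side is bounded, is Lipschitz in $S$, and has slope at most $-\lambda_\rho+\beta_1$ in $\rho$. If $5\beta_1\le\lambda_\rho/2$, Gronwall's inequality from $s=1$ gives $|\rho(r_1,t)-\rho(r_2,t)|\le C|r_1-r_2|^\theta$ for large $t$. Since $\rho'$ and $v$ are bounded, $\rho$ is also uniformly Hölder in time near $L$.

Now work on unit time windows near $r=L$. The functions $p$ and $X$ tend to zero in $L^2$, and their source terms tend to zero in every $L^q$, $q<\infty$. Local $W^{2,1}_q$ estimates up to the Dirichlet boundary [5, Ch. IV] show that $p_r,X_r\to0$ in a parabolic Hölder norm. Hence $fV_f\to0$ in such a norm. The $C^{1+\theta}$ estimate for divergence-form equations [6, Ch. IV], applied to the second equation of (5.1), gives $Y_r\to0$ uniformly near $L$. ∎

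### 5.3 Proof of (b) for σ > 1

Theorem 2 covers $\gamma\le\gamma_1$. Let $\gamma_1\le\gamma\le\gamma_*$, and suppose that $R_\infty>0$. Lemma 1(i) gives
$$\Big\langle\int\zeta(\sigma S-1)\Big\rangle\le0\qquad\text{for all }0\le\zeta\in C^1[0,L]. \tag{5.2}$$
Since $[\|S_r\|]<\infty$, we may let $\zeta$ concentrate at $L$ to obtain $\sigma\langle S(L)\rangle\le1$.

Take $\psi$ from Lemma 7 with $R_*=R_\infty$, with the Jacobian matrix $M^0=\mathcal K'(U^{R_\infty})$, and with $s=(G'(W)F,\,G(W))|_{r=L}$. The matrix in (5.1) is $M^0+O(|Z|)$. Test (5.1) with $\psi$, using $\Pi=0$ and $\psi_r(R(t))\to0$:
$$\frac d{dt}\int\psi\cdot Z+s\cdot Z(L)=O\Big(\int\big(|p_r|+p+m+|b-1|+|Z|^2\big)\Big)+o(1).$$
By Lemma 8, $|\langle s\cdot Z(L)\rangle|\le C(\delta+\delta^2\ell)\le C\delta$. Also $S(L)=\Sigma^{R_\infty}(L)+s\cdot Z(L)+O(|Z(L)|^2)$. With (4.5) we obtain
$$\langle S(L)\rangle\ge\Sigma^0(L)+(c-Ck_{pb})R_\infty^2>\Sigma^0(L)\ge1/\sigma$$
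for small $k_{pb}$. This is a contradiction. ∎

### 5.4 Proof of (b) for σ = 1

Here $\gamma=0$, $h(1,1)=0$ and $U=(1,1)$. Suppose that $R_\infty>0$. For $\sigma=1$,
$$(\rho-1)g\le-\lambda_\rho(\rho-1)^2+C|S-1|\,|\rho-1|. \tag{5.3}$$
Testing the matrix equation with $\rho-1$ and using $\Pi=0$ gives $[\|\rho-1\|]\le C\delta\sqrt\ell$. Moreover,
$$fV_f=\chi'p_r+O\big((|Y|+|\rho-1|+|p_r|)\,|p_r|\big),$$
where $\chi'=\chi_fH(1-1/f_m)>0$. The integral of the error has time average $O(\delta^2\ell)$.

Let $\zeta$ be the first eigenfunction of
$$-\Delta\zeta=\nu\zeta\ \text{ on }(R_\infty,L),\qquad\zeta_r(R_\infty)=0,\qquad\zeta(L)=0,$$
normalized by $\zeta(R_\infty)=1$ and extended by 1. Then $0\le\zeta\le1$, $c\le\nu\le C$ and $|\zeta_r|\le C$. Let $x,y,\pi$ be the time averages of $\int\zeta X$, $\int\zeta Y$, $\int\zeta p$.

Testing the equation for $p$ with $\zeta$ gives $D_p\nu\pi=\delta+\langle\int\zeta\Gamma_p\rangle\ge\delta-C\pi$. So $\pi\ge c\delta$. Testing (5.1) with $\zeta$ gives
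$$(D_w\nu+\kappa)x+\eta y=O\big((k_m+\eta+k_{pb})\delta\big),$$
$$\big(D_f\nu-h_f(1,1)\big)y-h_w(1,1)x=\chi'\nu\pi+O(k_{pb}\delta).$$
Since $h_f(1,1)<0$, for small $\varepsilon$ we get $y\ge c\delta$ and $|x|\le C\varepsilon y$. Therefore
$$\Big\langle\int\zeta(S-1)\Big\rangle=G'(1)x+y+O(k_{pb}\delta)>0,$$
which contradicts Lemma 1(i). ∎

### 5.5 Proof of (d)

By (a), $R_\infty>0$. For $\gamma'\le\gamma\le\bar\gamma$, Lemma 6 gives $\Sigma^{R_\infty}\le1-c(\gamma')$, and Lemma 8 gives $\limsup\|Z\|_\infty\le Ck_{pb}^{1/4}$. Together with (4.1), this shows that $S\le1-c'$ eventually, for every $\gamma\ge\gamma'$.

At a spatial maximum of $\rho$ we have $\omega\ge0$. If the maximum is at least 1, then also $g\le-\lambda_\rho c'$ there. So $\max\rho$ falls to at most 1 in finite time and never exceeds 1 again. From then on $a=0$. ∎

## 6. Proof of Theorem 3

Let $\gamma$ and $k_m$ be small, let $k_pk_m\ge1$, and suppose that $R_\infty>0$. Lemma 4 applies. By Lemma 1(iii) and (2.5), $a$, $\|\omega\|$ and $\|v\|_\infty$ tend to zero. Constants below are independent of $\gamma,k_m,k_p,R_\infty$.

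**Step 1: the outer layer.** For $u=w,f,b$ the drifts, sources and $j_L$ are bounded. So (2.3) gives $[u-1]_*\le C$, and (2.1) gives
$$\Big[\sup_{L-2\tau\le r\le L}|u-1|\Big]\le C\sqrt{\gamma+\tau} \tag{6.1}$$
for small $\tau$. Test the matrix equation with $\zeta(\rho-1)$, where the cutoff $\zeta$ equals 1 on $[L-\tau,L]$ and vanishes for $r\le L-2\tau$. By (5.3) and (6.1), $\langle\int_{L-\tau}^L(\rho-1)^2dr\rangle\le C\tau(\gamma+\tau)$. Hence
$$\Big\langle\int_{L-\tau}^L\big|\chi_f\rho fH(1-f/f_m)-\chi'\big|\,dr\Big\rangle\le C\tau\sqrt{\gamma+\tau}. \tag{6.2}$$

**Step 2: the inflammation persists.** Let $I\subset(R_0,L)$ be a nondegenerate compact interval. Suppose $u\ge0$ satisfies
$$u_t-\operatorname{div}(Du_r-uV)+Cu\ge\Gamma\ge0$$
on $(R_0,L)$, with $V$ bounded. Then
$$\inf_{I\times(t+3,t+4)}u\ge c\iint_{I\times(t,t+1)}(u+\Gamma)\qquad(t\ge2). \tag{6.3}$$
Indeed, testing with a cutoff bounds the right-hand integral by a multiple of the integral of $u$ over a slightly larger cylinder. The weak Harnack inequality [7] bounds that integral by a multiple of the later infimum.

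Fix $I$ so close to $L$ that, by (6.1), the mean of $b$ over $I\times(t,t+1)$ is at least $\frac12$ for small $\gamma$ and large $t$. Then (6.3) gives $b\ge c$ on $I$ for large $t$.

Let $\pi(t)=\inf_{I\times(t,t+1)}p$, which is positive by the strong maximum principle. Apply (6.3) first to $m$ and then to $p$, using $G_p(w)\ge c$. This gives
$$\pi(t+6)\ge c\,k_pk_m\min\{\pi(t),1\}.$$
If $ck_pk_m\ge2$, iteration shows that $q:=p/(k_pk_m)\ge c$ on $I$ for all large $t$.

**Step 3: the gradient of $p$.** We claim that there are $c_1,\tau_0>0$ with the following property. For each $\tau\le\tau_0$, if $\gamma$ is small enough, then
$$q_r\le-c_1\quad\text{on }[L-\tau,L-\tau^2]\text{ for all large }t. \tag{6.4}$$

The production term of $q$ lies in $[0,C]$, and (2.3) gives $[q]_*\le C$. Consider time translates of such solutions, with $\gamma_j\to0$ and with times $t_j\to\infty$ late enough for the preceding bounds to hold. By interior $W^{2,1}_s$ estimates, a subsequence converges locally uniformly on $(R_0,L)\times\mathbb R$, together with its $r$-derivatives.

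Every limit $\hat q\ge0$ has $L^2H^1$ norm at most $C$ on unit time windows, and satisfies
$$0\le\hat q_t-D_p\Delta\hat q+C\hat q\le C(1+\hat q),\qquad\hat q(L,t)=0,\qquad\hat q\ge c\text{ on }I .$$
Boundary $W^{2,1}_s$ estimates give a uniform Hölder bound for $\hat q_r$ near $L$. Compare $\hat q$ on $(\max I,L)$ with the solution of $D_p\Delta y=Cy$ having boundary values $c$ and 0. This gives $\hat q_r(L,t)\le-c$.

So there are $c_1,\tau_0$ such that every limit satisfies $\hat q_r\le-2c_1$ on $[L-\tau_0,L]$. A sequence violating (6.4) would contradict this.

**Step 4: an upper bound for the mean of $f$.** Since $a\to0$, testing with $(f-f_m)_+$ gives $\|(f-f_m)_+\|\to0$. Put
$$\underline w=(1+\mu L/\alpha)^{-1}e^{-\mu(L-r)} .$$
This function satisfies the outer boundary condition for $w$. It also has $\underline w_r\ge0$, $\Delta\underline w\ge\mu^2\underline w$, and $\underline w\le(1-\gamma)w_b$ for small $\gamma$. For small $k_m$, wherever $w<\underline w$ we have
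$$\Gamma_w\ge-D_w\mu^2w-C(f-f_m)_+ .$$
Testing with $(\underline w-w)_+$ therefore gives $\|(\underline w-w)_+\|\to0$.

By the $H^1$ bound of Step 1, we may assume that the time averages of $f$ converge locally uniformly on $(R_\infty,L]$ to a function $\bar f$. Lemma 1(i) gives $G(\underline w)\bar f\le1$, and we also have $\bar f\le f_m$. Together with the bound $[f-1]_*\le C$, this yields
$$\bar f\le(1+C\gamma)f^\sharp,\qquad\bar f(L)\ge1-C\sqrt\gamma . \tag{6.5}$$

**Step 5: flux balance.** Integrate the equation for $f$ over $(R(t),r)$ and average in time. Since $-\Gamma_f\le\lambda_f(1+\lambda_d)f+C(f-f_m)_+$, (6.5) gives $r\langle J_f(r)\rangle\le L\Theta+C\gamma$. Integrating over $(L-\tau,L)$,
$$D_f\big(\bar f(L)-\bar f(L-\tau)\big)-\Big\langle\int_{L-\tau}^LfV_f\,dr\Big\rangle\le\tau\big(\Theta+C(\tau+\gamma)\big).$$
By (6.5), the first term is at least $-D_fK\mu\tau/(1+K)-C(\tau^2+\sqrt\gamma)$. By (6.2) and (6.4),
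$$-\Big\langle\int_{L-\tau}^LfV_f\,dr\Big\rangle\ge\tau\big(\chi'\Phi(c_1k_pk_m)-C\sqrt{\tau+\gamma}\big).$$
Therefore
$$\chi'\Phi(c_1k_pk_m)\le\frac{D_fK\mu}{1+K}+\Theta+C\sqrt\tau+\frac{C\sqrt\gamma}{\tau}.$$
Now $\Phi(s)\to k_{sg}^{-1/2}$ as $s\to\infty$. Choosing $k_pk_m$ large, then $\tau$ small, and then $\gamma$ small contradicts (1.4). Hence $R_\infty=0$. ∎

## References

1. C. Xue, A. Friedman, C. K. Sen, *A mathematical model of ischemic cutaneous wounds*, Proc. Natl. Acad. Sci. USA 106 (2009).
2. A. Friedman, B. Hu, C. Xue, *Analysis of a mathematical model of ischemic cutaneous wounds*, SIAM J. Math. Anal. 42 (2010); arXiv:0910.0039.
3. A. Friedman, B. Hu, C. Xue, *A three dimensional model of wound healing: analysis and computation*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012).
4. I. Mustapha, M. Gregory, *Stability analysis and critical thresholds in a nonlocal advection diffusion model of wound healing on bounded domains*, arXiv:2611.25379.
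5. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
6. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
7. N. S. Trudinger, *Pointwise estimates and quasilinear parabolic equations*, Comm. Pure Appl. Math. 21 (1968).
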